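# ANALYTIC URNS BY TAYLOR'S FORMULA

Claude

*Autonomous unpublished manuscript*

This article gives a short proof of the theorem of Flajolet, Gabarró and Pekari that solves balanced two-color urns with subtraction in terms of an Abelian integral on a Fermat curve. Once each composition of the urn is given a suitable weight, drawing a ball amounts to differentiating with respect to that integral, and the theorem is Taylor's formula. No differential equation, partial or ordinary, is set up or solved in the proof. The same identity also yields the dominant singularities of the solution, the Gaussian limit with its speed of convergence, and the elliptic solution of the urn of 2–3 trees.

**0. Introduction.** An urn holds black and white balls. At each step one ball is drawn uniformly at random, and the contents change according to the matrix

$$M=\begin{pmatrix}-a & a+s\\ b+s & -b\end{pmatrix}, \tag{1}$$

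where $a,b,s$ are positive integers. A black draw removes $a$ black balls and adds $a+s$ white ones. A white draw removes $b$ white balls and adds $b+s$ black ones. Either way the population grows by the *balance* $s$.

Flajolet, Gabarró and Pekari (2005), hereafter FGP, determined the law of the composition at every instant. Their main result, restated as Theorem 1 below, expresses the generating function of the model through one function $\psi$, defined by inverting an Abelian integral $I$. Their proof derives a partial differential equation, eliminates a variable by homogeneity, finds two first integrals of the characteristic system and fits the initial condition. Wilf (2004), Barbero, Salas and Villaseñor (2014) and Maier (2023) likewise use characteristics for general triangular recurrences.

The simplest earlier proof known to us is that of Flajolet, Dumas and Puyhaubert (2006). They attach to the urn the nonlinear system

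$$x'=x^{1-a}y^{a+s},\qquad y'=x^{b+s}y^{1-b},$$

and show, by an existence theorem and a Taylor expansion, that the generating function is a monomial in its solution. [Morcrette and Mahmoud (2012) reproduce and extend this argument.] To reach Theorem 1, one must then integrate the system, by means of a first integral, a rescaling and a quadrature.

The proof given here consists of one differentiation, equation (4), followed by Taylor's formula. Its ingredients have precedents. An integrating factor of the kind we use goes back to Friedman (1949), for symmetric urns. The closest work is that of Maier [(2023), Section 2], who records a Rodrigues-type formula for triangular recurrences. It is equivalent to our (5) under the substitution $t=u^{a+b+s}$, although he goes on to obtain the generating function by characteristics. Summing iterated derivatives by Taylor's formula is a classical device, found in Chen (1993), in Hoffman (1995) and in the proof of Flajolet, Dumas and Puyhaubert. Our contribution is to observe that this identity already contains the whole theorem, and to use it for the singularities as well.

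Section 1.1 contains the complete proof of the main theorem. Section 1.2 proves the companion theorem of FGP on singularities, for all initial conditions. Sections 2 and 3 give two short applications. No result of FGP is used.

**1. Solution of the general model.** The urn starts with $a_0$ black and $b_0$ white balls, where $t_0:=a_0+b_0>0$. At time $n$ it holds $t_n:=t_0+ns$ balls. Put $h:=a+b+s$. The urn is assumed *tenable*, meaning that

$$a\mid a_0,\qquad b\mid b_0,\qquad a\mid h,\qquad b\mid h. \tag{2}$$

The black and white counts then remain multiples of $a$ and $b$, respectively, so that every removal is feasible.

Let $X_n$ be the number of black balls at time $n$, and let $p_n(u):=\mathbb E(u^{X_n})$. A *history* of length $n$ is a sequence of $n$ draws, the balls being distinguishable. There are $t_0t_1\cdots t_{n-1}$ histories, all equally likely. Let $H_n(u)$ be the sum of $u^{X_n}$ over these histories, so that

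$$H_n(u)=t_0t_1\cdots t_{n-1}\,p_n(u),\qquad H(z,u):=\sum_{n\ge0}H_n(u)\frac{z^n}{n!}. \tag{3}$$

1.1. *Drawing as differentiation.* The main result is the following.

THEOREM 1 (Flajolet, Gabarró and Pekari). *For the tenable urn* (1), *set*

$$\delta(u):=(1-u^h)^{1/h},\qquad I(u):=\int_0^u\frac{t^{a-1}}{\delta(t)^{a+b}}\,dt.$$

*The relation*

$$\psi(I(u))=\frac{u^{a_0}}{\delta(u)^{t_0}}$$

*defines a function $\psi$ analytic at $0$. In a neighborhood of $(z,u)=(0,0)$,*

$$H(z,u)=\delta(u)^{t_0}\,\psi\bigl(I(u)+z\delta(u)^s\bigr),$$

*and the law of $X_n$ is given by*

$$p_n(u)=\frac{\Gamma(n+1)\Gamma(t_0/s)}{s^n\Gamma(n+t_0/s)}\,[z^n]H(z,u).$$

PROOF. Since $a$ divides $h$ and $a_0$, both $I(u)=u^a/a+\cdots$ and $u^{a_0}/\delta^{t_0}$ are analytic functions of $u^a$ near $0$, and the first is locally invertible. So $\psi$ is well defined and analytic at $0$.

Give an urn with $t$ balls, $k$ of them black, the *weight* $u^k/\delta^t$. Differentiate with respect to $I$, that is, apply $d/dI=u^{1-a}\delta^{h-s}\,d/du$. As $\delta'/\delta=-u^{h-1}/\delta^h$,

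$$\frac{d}{dI}\,\frac{u^k}{\delta^t}
=\frac{ku^{k-a}(1-u^h)+tu^{k-a+h}}{\delta^{t+s}}
=k\,\frac{u^{k-a}}{\delta^{t+s}}+(t-k)\,\frac{u^{k+b+s}}{\delta^{t+s}}. \tag{4}$$

The right side is the total weight of the urns produced by the $k$ black draws and the $t-k$ white draws. The initial urn has weight $\psi(I(u))$, so $n$ differentiations give the total weight over all histories of length $n$:

$$\psi^{(n)}(I(u))=\frac{H_n(u)}{\delta^{t_0+ns}}. \tag{5}$$

This holds for small $u\ne0$, and at $u=0$ by continuity. By Taylor's formula,

$$H(z,u)=\delta^{t_0}\sum_{n\ge0}\psi^{(n)}(I(u))\frac{(z\delta^s)^n}{n!}=\delta^{t_0}\,\psi\bigl(I(u)+z\delta^s\bigr).$$

The formula for $p_n$ is (3), because $t_0t_1\cdots t_{n-1}=s^n\Gamma(n+t_0/s)/\Gamma(t_0/s)$. □

*Origin of the weight.* The functions $\delta$ and $I$ need not be guessed. A draw replaces $u^k$ by the middle numerator in (4), so it acts as the operator

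$$u^{1-a}(1-u^h)\frac{d}{du}+tu^{h-a}.$$

The integrating factor $\delta^{-t}$ absorbs the second term, and the coefficient left in front of $d/du$ is $1/I'(u)$.

1.2. *Singularities.* Let $P$ and $Q$ be the $\psi$-functions of the initial compositions $(a,0)$ and $(0,b)$. Thus

$$P(I(u))=(u/\delta)^a,\qquad Q(I(u))=\delta^{-b},\qquad Q^{h/b}-P^{h/a}=1. \tag{6}$$

By (2), every weight is a monomial in $P$ and $Q$, and (5) becomes

$$\psi^{(n)}=\sum_{\text{histories of length }n}P^{X_n/a}\,Q^{(t_n-X_n)/b}. \tag{7}$$

In particular,

$$P'=aQ^{h/b-1},\qquad Q'=bP^{h/a-1},\qquad P(0)=0,\quad Q(0)=1. \tag{8}$$

The point of (7) is that *every derivative of $\psi$ is a polynomial in $P,Q$ with nonnegative coefficients*.

To state the theorem, write $I(u)=F(u^h)$, where

$$F(w):=\frac1h\int_0^w t^{a/h-1}(1-t)^{s/h-1}\,dt,$$

and set

$$\rho:=F(1)=\frac1h\,\frac{\Gamma(a/h)\Gamma(s/h)}{\Gamma((a+s)/h)},\qquad \omega:=e^{2i\pi a/h}.$$

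By the Schwarz–Christoffel theorem [Nehari (1975), Chapter V], $F$ maps the upper half-plane conformally onto the interior of a triangle $T$ and extends to a homeomorphism of the closures, $\infty$ included. The vertices of $T$ are $0,\rho,F(\infty)$, with angles $\pi a/h,\pi s/h,\pi b/h$. The *fundamental polygon* of FGP is the union of the closed triangles $\omega^jT$ and their complex conjugates.

THEOREM 2. *Consider the tenable urn* (1) *with any initial composition.*

(i) *The Taylor series of $\psi$ at $0$ has radius of convergence $\rho$, and $\psi(\omega z)=\omega^{a_0/a}\psi(z)$.*

(ii) *The function $\psi$ continues analytically to every point of the disc $|z|\le\rho$ and of the fundamental polygon, except the points $\rho\omega^j$, which are singular.*

(iii) *For $z$ near $\rho$ with $|\arg(\rho-z)|<\pi$,*

$$\psi(z)=\bigl(s(\rho-z)\bigr)^{-t_0/s}\mathcal A\bigl((\rho-z)^{h/s}\bigr), \tag{9}$$

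*where $\mathcal A$ is analytic at $0$, $\mathcal A(0)=1$ and*

$$\mathcal A'(0)=\frac{s^{h/s}}{h}\left(\frac{t_0(b+s)}{h+s}-a_0\right).$$

*In particular, $\mathcal A'(0)\neq0$ in the case $(a_0,b_0)=(a,0)$ stated by FGP.*

PROOF. (i) Replacing $u$ by $e^{2i\pi/h}u$ multiplies $I(u)$ by $\omega$ and the initial weight by $\omega^{a_0/a}$. This gives the symmetry.

The map $I$ sends $(0,1)$ onto $(0,\rho)$ with positive derivative. Hence $\psi$ is analytic along $[0,\rho)$ and tends to $+\infty$ at $\rho$. By (5), $\psi^{(n)}(0)=H_n(0)\ge0$. Pringsheim's theorem says that a series with nonnegative coefficients and finite radius $R$ is singular at $R$, so the radius is $\rho$. All of this applies in particular to $P$ and $Q$.

(ii) Suppose that $P,Q$ have been continued to a point $z_0$, and that

$$|P(z_0)|\le P(r),\qquad |Q(z_0)|\le Q(r)\qquad\text{for some } r\in[0,\rho). \tag{10}$$

Then (7) gives $|\psi^{(n)}(z_0)|\le\psi^{(n)}(r)$ for all $n$. Therefore *the Taylor series of $\psi$ at $z_0$ converges in $|z-z_0|<\rho-r$*. We use this twice.

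First, let $z_1$ be a point of modulus $\rho$ other than the $\rho\omega^j$, and take $z_0=z_1/2$. By (8),

$$Q=1+cz^{h/a}+\cdots,\qquad P=az+c'z^{h/a+1}+\cdots,\qquad c,c'>0.$$

Since $z_0^{h/a}$ is not a positive real number, the triangle inequality is strict: $|P(z_0)|<P(\rho/2)$ and $|Q(z_0)|<Q(\rho/2)$. So (10) holds with some $r<\rho/2$, and the disc of convergence at $z_0$ contains $z_1$.

Second, inside $T$ the functions $P,Q$ are continued by

$$P=w^{a/h}(1-w)^{-a/h},\qquad Q=(1-w)^{-b/h},\qquad w=F^{-1}(z).$$

These are bounded outside any neighborhood of $z=\rho$, while $P(r),Q(r)\to\infty$ as $r\to\rho$. Given a boundary point $z_1\ne\rho$ of $T$, one value of $r$ therefore satisfies (10) for all interior points $z_0$ near $z_1$. So $\psi$ extends over $z_1$. Rotation and conjugation give the other triangles.

Each point in (ii) has now been reached by continuation along the segment joining it to $0$, so the extension is single-valued. The points $\rho\omega^j$ are singular by (i).

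(iii) For $0<u<1$, put $z=I(u)$ and $v=1-u^h$. Then

$$s(\rho-z)=\frac sh\int_0^v t^{s/h-1}(1-t)^{a/h-1}\,dt=v^{s/h}U(v),$$

where

$$U(v)=1+\frac{s(b+s)}{h(h+s)}\,v+\cdots$$

is analytic at $0$. Thus $(s(\rho-z))^{h/s}=vU(v)^{h/s}$, and by local inversion $v$ is an analytic function of $(\rho-z)^{h/s}$. Since $\psi(z)=(1-v)^{a_0/h}v^{-t_0/h}$,

$$\bigl(s(\rho-z)\bigr)^{t_0/s}\psi(z)=(1-v)^{a_0/h}U(v)^{t_0/s}
=1+\frac1h\left(\frac{t_0(b+s)}{h+s}-a_0\right)v+\cdots.$$

This proves (9) for real $z<\rho$ near $\rho$. The right side of (9) continues $\psi$ to the slit neighborhood. □

For $|u|<1$ we have $|I(u)|\le I(|u|)<\rho$, so (5) extends to the whole unit disc. The formula of Theorem 1 is therefore valid whenever $|u|<1$ and $|I(u)|+|z\delta(u)^s|<\rho$.

**2. A probabilistic consequence.** Since successive weights are successive derivatives, Rolle's theorem locates their zeros. This gives the Gaussian law of FGP, with its speed, without singularity analysis. The method is that of Harper (1967). Up to rescaling, Deb (2026) proves the real-rootedness below for the initial composition $(a,0)$ when $h/a,h/b\ge3$.

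COROLLARY 1 (Gaussian law and speed). *For each $n$, the variable $X_n$ is distributed as a constant plus $h$ times a sum of independent Bernoulli variables. With $\Phi$ the standard normal distribution function,*

$$\sup_x\left|\mathbb P\left(\frac{X_n-\mathbb EX_n}{\sqrt{\mathbb VX_n}}\le x\right)-\Phi(x)\right|=O(n^{-1/2}).$$

PROOF. Let $k$ and $\ell$ be the least possible numbers of black and of white balls at time $n$. The values of $X_n$ are congruent modulo $h$, so $H_n(u)=u^kR_n(u^h)$, with $R_n$ a polynomial of degree $d=(t_n-k-\ell)/h$.

Write $[\,\cdot\,]$ for an indicator. One step changes $k$ to $k-a+h[k=0]$ and $\ell$ to $\ell-b+h[\ell=0]$. Hence

$$\deg R_{n+1}=d-1+[k>0]+[\ell>0]. \tag{11}$$

Assume that $R_n$ has $d$ distinct negative zeros, which is trivially so for $n=0$. On the ray $u=e^{i\pi/h}\xi$, $\xi>0$, the total weight $H_n/\delta^{t_n}$ is a constant multiple of

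$$g(\xi)=\xi^kR_n(-\xi^h)(1+\xi^h)^{-t_n/h}.$$

This function has $d$ positive zeros. It also tends to $0$ at the origin if $k>0$, and at infinity if $\ell>0$. By Rolle's theorem and (11), $g'$ has at least $\deg R_{n+1}$ positive zeros. By (4), these give distinct negative zeros of $R_{n+1}$, which completes the induction.

Thus $R_n(w)/R_n(1)$ is a product of factors $1-p+pw$ with $0<p<1$, proving the first assertion. For a centered Bernoulli variable, the third absolute moment is at most the variance. The Berry–Esseen inequality therefore bounds the supremum by $Ch/\sqrt{\mathbb VX_n}$, with $C$ absolute. Finally, $\mathbb VX_n\sim cn$ with $c>0$ [Bagchi and Pal (1985)]. □

**3. The $\mathcal T_{2,3}$ model.** The urn of 2–3 trees has $(a,b,s)=(2,3,1)$ and $(a_0,b_0)=(2,0)$. Its elliptic solution is Theorem 3 of FGP, and a related solution is due to Panholzer and Prodinger (1998). We read it off (8), in the manner of Flajolet, Dumas and Puyhaubert (2006).

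THEOREM 3. *For the $\mathcal T_{2,3}$ model, $\psi(z)=\wp(z-\rho)$, where $\wp$ is the Weierstraß function with invariants $g_2=0$, $g_3=-4$. Its period lattice is generated by $\rho\sqrt3\,e^{\pm i\pi/6}$.*

PROOF. Here $\psi=P$, and (6) and (8) give $P'=2Q$ and $Q^2=1+P^3$. Hence $\psi'^2=4\psi^3+4$. A nonconstant solution of this equation is a translate of $\wp$ [Whittaker and Watson (1927), Chapter XX], and $\psi$ has a pole at $\rho$.

By Theorem 2, the closed triangle with vertices $\rho,\rho\omega,\rho\omega^2$ contains no poles other than its vertices. Its sides $\rho-\rho\omega$ and $\rho-\rho\omega^2$, which equal $\rho\sqrt3\,e^{\mp i\pi/6}$, therefore generate the lattice. □

**4. Discussion.** We end with three comments.

1. The pair $(P^{1/a},Q^{1/b})$ is a particular solution of the system of Flajolet, Dumas and Puyhaubert, so the two proofs are related. Theirs starts from an unknown solution with arbitrary initial data and then has to compute it. Ours differentiates an explicit function of one variable. The existence theorem, the first integral, the rescaling and the quadrature all drop out, and the system (8) appears only as a by-product.

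2. Identity (4) uses neither the signs of $a,b,s$ nor the divisibility conditions. The same proof thus solves every balanced two-color urn that is never blocked and has $h\ne0$. One works near a point $u_0>0$ with $u_0^h<1$, and takes $u_0$ as the lower limit of $I$.

3. We have not reproved the classification of elliptic urns, Theorem 4 of FGP. They call an urn elliptic if, for some initial composition, $\psi$ is a fractional power of an elliptic function, and with this definition their list of six needs an addition. Take $(a,b,s)=(1,1,4)$ and $a_0=b_0=1$. Then $\psi=PQ$ and $\psi'=P^6+Q^6$, so (6) gives $\psi'^2=1+4\psi^6$. Hence $\Pi=\psi^2$ satisfies $\Pi'^2=4\Pi+16\Pi^4$ and is elliptic. No priority is claimed for this example.
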